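# Binary actions of simple groups of Lie type of rank at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the transitive binary actions of the finite simple groups of Lie type of untwisted rank at least 3, apart from the symplectic and unitary groups of odd characteristic. In particular, the exceptional groups of these ranks have only the trivial and regular ones. We also settle, in these groups, a question of Gill, Guillot and Liebeck on characteristic 2. Their expected answer holds with exactly one further family, the action of $\mathrm{Sp}_n(2)$ on the cosets of $\mathrm{Sp}_2(2)$.

## 1. Introduction

An action of a finite group is *binary* if two tuples of points lie in the same orbit whenever all their corresponding pairs do. The binary permutation groups are the automorphism groups of the finite homogeneous edge-coloured digraphs.

### Previous results

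The primitive binary groups were determined by work of Cherlin, Wiscons and others, completed by Gill, Liebeck and Spiga [GLS]. For arbitrary actions of simple groups, the following is known.

- Gill and Guillot treated the alternating groups [GG1]. In [GG2] they treated $\mathrm{PSL}_2(q)$, the Suzuki groups, and stabilizers of even order in groups with one class of involutions.
- Del Valle and Gill treated the sporadic groups and the Tits group [dVG]. They also announce a classification, with Liebeck, for untwisted rank at most 2.
- In higher rank the best general result is the following.

**Theorem GGL** [GGL, Theorem 1]. *Let $G$ be a simple group of Lie type of characteristic 2 and untwisted rank at least 3. If the action on the cosets of a proper subgroup $H$ of even order is binary, then $G$ is symplectic or unitary, and $H$ contains the group of all transvections with some fixed centre.*

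The authors of [GGL] state their expectation that "contains" can be replaced by "is". Their theorem does not address stabilizers of odd order or odd characteristic.

### The new result

Throughout, $q$ is a power of the prime $p$, and $G$ is one of the following simple groups:

- $\mathrm{PSL}_n(q)$ with $n\ge4$, or $\mathrm P\Omega^\epsilon_n(q)$ with $n\ge7$ ($n$ even if $p=2$);
- ${}^3D_4(q)$, ${}^2F_4(q)$ with $q\ge8$, $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$ or $E_8(q)$;
- for $p=2$ only, $\mathrm{Sp}_n(q)$ with $n\ge6$, or $\mathrm{PSU}_n(q)$ with $n\ge4$ and $(n,q)\ne(4,2)$.

The omitted group $\mathrm{PSU}_4(2)$ is the rank 2 group $\mathrm{PSp}_4(3)$. Symplectic and unitary groups of odd characteristic are not treated in this paper.

For classical $G$, let $V$ be the natural module, and write $\hat x$ for a matrix representing $x\in G$. A *pseudo-reflection* is an element of a unitary group represented by an isometry $g$ such that $[V,g]$ is a non-isotropic point. This point is its *centre*.

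**Theorem A.** *Let $1<H<G$. The action of $G$ on the cosets of $H$ is binary if and only if one of the following holds.*

1. *$G$ is symplectic or unitary, and $H$ is the group of all transvections with a given centre.*
2. *$G=\mathrm{Sp}_n(2)$, and $H=\mathrm{Sp}(E)\cong S_3$ for a hyperbolic plane $E$.*
3. *$G$ is unitary, and $H$ is a group of pseudo-reflections with a common centre.*
4. *$p$ is odd, $H=\langle t\rangle$ has order 2, and one of the following holds:*
   - (a) *$G$ is linear, $\hat t^2=1$, $k=\dim[V,\hat t\,]$ is odd, $k<n/2$, and either $n$ is even or $3k<n$;*
   - (b) *$G$ is linear, $q\equiv1\pmod4$, and $\hat t^2$ is a nonsquare scalar;*
   - (c) *$G$ is orthogonal, $-1\notin\Omega(V)$, and $\dim[V,t]>2n/3$;*
   - (d) *$G$ is orthogonal, $n\equiv2\pmod 4$, and $\hat t\in\Omega(V)$ satisfies $\hat t^2=-1$.*

**Corollary B.** *If $G$ is exceptional, or is linear or orthogonal with $p=2$, then every orbit in a binary action of $G$ is trivial or regular.*

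The examples in (1) are in [GGL], and a special case of (4a) is in [GG2]. The main new assertion is that the list is complete. To my knowledge the families (2) and (3) are also new.

The key idea comes from [GG1, GG2]. A relation among $x$, $y$ and $xy$ can force $y$ into a stabilizer containing $x$, so stabilizers grow along a graph on a conjugacy class. We apply this to all pointwise stabilizers at once, which permits induction, and also to noncommuting $x$ and $y$. For semisimple elements, the identity $x\cdot x^s=(xs)^2$, where $s$ is an involution, lets us obtain the relations from Gow's Steinberg character argument.

We use the standard structure theory in [GLyS] freely. In particular, semisimple elements of $G$ that are conjugate under an inner-diagonal automorphism are conjugate in $G$. We write $\sim$ for conjugacy.

## 2. Closed subgroups

Given a faithful action, call a subgroup *closed* if it is the pointwise stabilizer of a set of points. Let $\mathrm{cl}(x)$ be the smallest closed subgroup containing $x$. The first lemma extends the triple criterion of [GG1].

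**Lemma 2.1.** *The action is binary if and only if $P\cap QR=(P\cap Q)(P\cap R)$ for all closed $P,Q,R$.*

*Proof.* The action is binary exactly when every pairwise intersecting family of right cosets of point stabilizers has a common element. The nonempty intersections of such cosets are the cosets of closed subgroups, so we may equally use those. By induction, replacing two cosets by their intersection, it suffices to consider families of three.

After translation, such a family is $P,R,Qx$ with $x\in P\cap QR$. It has a common element if and only if $x\in Q(P\cap R)$, that is, $x\in(P\cap Q)(P\cap R)$. ∎

Assume now that the action is binary. Then so is the action on the cosets of any closed subgroup. If $x\in P_1$, $y\in P_2$ and $xy\in P_3$, with the $P_i$ closed, then

$$x\in(P_1\cap P_3)(P_1\cap P_2),\qquad y\in(P_1\cap P_2)(P_2\cap P_3).\tag{1}$$

Let $P\neq1$ be closed. Call $x\in P$ *generic* if $\mathrm{cl}(x)=P$. Call it *indecomposable* if it is not a product of two non-generic elements of $P$. Indecomposable elements are generic. Note that if $\mathrm{cl}(x)$, $\mathrm{cl}(y)$ and $\mathrm{cl}(xy)$ are conjugate, then they are all equal or all distinct.

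**Lemma 2.2.** *Let $x\in P$.*

(a) *If $x$ is generic and $x^g\in P$, then $g\in N_G(P)$. In particular $C_G(x)\le N_G(P)$.*

*Suppose that $x$ is indecomposable.*

(b) *If $y$ and $xy$ lie in conjugates of $P$, then $y\in P$.*

(c) *If $x$ normalizes an abelian subgroup $W$, then $[W,x^2]\le P$.*

(d) *If $x$ has odd order, $s$ is an involution, and $xs$ is conjugate to a generator of $\langle x\rangle$, then $s\in P$.*

*Proof.* (a) We have $P^g=\mathrm{cl}(x^g)\le P$.

(b) By (1), one of the two conjugates equals $P$.

(c) If $w\in[W,x^2]\le[W,x]$, then $xw\sim x$ and $x\cdot xw\sim x^2$. Apply (b).

(d) By (b) with $y=x^s$, we have $(xs)^2\in P$. Since $xs$ has odd order, $xs\in P$. ∎

The next lemma is a form of the maximal fixity lemma of Gill and Guillot.

**Lemma 2.3.** *If $x,y$ are commuting $p$-elements, then $x\in m\,\mathrm{cl}(xy)$ for some $p$-element $m\in\mathrm{cl}(x)\cap\mathrm{cl}(y)$.*

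*Proof.* The element $x$ normalizes $\mathrm{cl}(xy)$. By (1), the coset $x\,\mathrm{cl}(xy)$ contains an element of $\mathrm{cl}(x)\cap\mathrm{cl}(y)$. Take its $p$-part. ∎

## 3. The examples

Call an involution *edgeless* if it is not a product of two of its conjugates.

**Lemma 3.1.** *For $p$ odd, the edgeless involutions of $G$ are exactly those in Theorem A(4).*

*Proof.* An involution in a subgroup $\mathrm{PSL}_2(q)$ is not edgeless.

*Linear groups.* Suppose $\hat t^2=\delta$ is a nonsquare. If $q\equiv3\pmod4$, rescale so that $\delta=-1$. Then $t$ lies in a diagonal $\mathrm{PSL}_2(q)$. If $q\equiv1\pmod4$, the product of two commuting conjugates of $t$ has a lift whose square is $\pm\delta^2$. This is a square, so $t$ is edgeless.

Now let $\hat t^2=1$, with $k\le n/2$. If $k=n/2$ is odd, then $-1=\det\hat t$ is a square, and $t$ again lies in a diagonal $\mathrm{PSL}_2(q)$. Products of two commuting conjugates of $\hat t$ have $-1$-eigenspaces of exactly the dimensions $0,2,\dots,2k$. So $t$ is not edgeless if $k$ is even, or if $n-k$ is even and at most $2k$. When $k<n/2$ the converse holds, since conjugates of $\hat t$ cannot anticommute.

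*Orthogonal groups.* Take $\hat t\in\Omega(V)$. Suppose $\hat t^2=1$. Then $Y=[V,\hat t\,]$ has even dimension $k$ and square discriminant. If $-1\in\Omega(V)$, we may assume $k\le n/2$. If $3k/2\le n$, there are mutually orthogonal isometric subspaces $Y_1,Y_2,Y_3$ with $Y=Y_1\perp Y_2$, so $t$ is not edgeless. If $-1\notin\Omega(V)$, a four-group of conjugates conversely forces $3k/2\le n$.

Suppose $\hat t^2=-1$. A four-group of conjugates lifts to $Q_8$, which forces $4\mid n$. If $4\mid n$, then $\hat t$ lies in the first factor of a subgroup $\mathrm{SL}_2(q)\otimes\mathrm{Sp}_{n/2}(q)$, so $t$ is not edgeless.

*Exceptional groups.* The classes are listed in [GLyS, Table 4.5.1]. Each contains the involutions of a four-group, as follows.

- For the central involution of a long root $\mathrm{SL}_2(q)$, use a subgroup $\mathrm{SL}_3(q)$. This is the only class in ${}^3D_4(q)$.
- For the other class in $F_4(q)$, $E_6^\pm(q)$ and $E_8(q)$, use the centre of $\mathrm{Spin}_8^+(q)\le F_4(q)$.
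- The other two classes in $E_7(q)$ have centralizers of dimensions 79 and 63. Use the diagonal $\mathrm{PSL}_2(q)$ in the subsystem subgroups $(3A_1)''$ and $7A_1$ respectively. ∎

**Proof that the listed actions are binary.** In cases (1), (3) and (4), distinct conjugates of $H$ meet trivially. By Lemma 2.1, we must exclude a relation $x_1x_2x_3=1$ between nontrivial elements of three distinct conjugates. In case (4) this is Lemma 3.1.

For isometries $g,h$ of $V$,

$$[V,g]\cap[V,h]=0\ \Longrightarrow\ [V,gh]=[V,g]\oplus[V,h].\tag{2}$$

Indeed, the hypothesis gives $C_V(gh)=C_V(g)\cap C_V(h)$, and we take perpendicular spaces. In cases (1) and (3), choose lifts with $\dim[V,\hat x_i]=1$. The scalar $\hat x_1\hat x_2\hat x_3$ is 1 because $n\ge4$, and this contradicts (2).

In case (2), the proper nontrivial closed subgroups are the conjugates of $H$ and the transvection groups. It suffices to verify (1) for the closures of three nontrivial elements $x_1,x_2,x_1x_2$ of such subgroups. By (2), their commutator spaces span a space of dimension at most 3, which is a point or contains a hyperbolic plane. So the three closures lie in a natural subgroup $\mathrm{Sp}_4(2)\cong S_6$, with transvections acting as transpositions. They are closed for the natural action of $S_6$, which is binary, so (1) holds. ∎

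## 4. Semisimple elements

Call a semisimple element *anisotropic* if it centralizes every abelian $p$-subgroup that it normalizes.

Let $G$ be orthogonal or exceptional, but not ${}^2F_4(q)$. Write $G=O^{p'}(\mathbf G^F)$ with $\mathbf G$ adjoint. Let $\alpha_0$ be the highest root, and let $a$ be the node joined to $-\alpha_0$. Let $b$ be a neighbour of $a$ in the Dynkin diagram. In the orthogonal case, take $b$ to be the node of the singular points. The *Heisenberg parabolic* is obtained by deleting $a$. Its derived Levi subgroup $\mathbf L'$ has the following type.

| $\mathbf G$ | $\mathrm{SO}_n$ | $D_4$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $\mathbf L'$ | $A_1\cdot\mathrm{SO}_{n-4}$ | $A_1^3$ | $C_3$ | $A_5$ | $D_6$ | $E_7$ |

**Lemma 4.1.** *Let $x\in G$ be anisotropic of odd prime order $r$.*

(a) *If $G$ is linear or symplectic, then $x$ lies in no proper parabolic subgroup, and so is regular.*

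(b) *If $G$ is orthogonal or exceptional, but not ${}^2F_4(q)$, then either $x$ is regular, or $r\ge5$ and $x$ is conjugate to a regular element of $\mathbf L'$.*

*Proof.* (a) The unipotent radical of a proper parabolic subgroup contains its centralizer. For linear $G$, the radical of every maximal parabolic is abelian, which proves the claim.

Let $G$ be symplectic, so that $p=2$. If $x$ preserves a totally isotropic space $E\ne0$, then it centralizes the transvections with centre in $E$. So it fixes a point. But the stabilizer of a point has abelian radical.

(b) Suppose $x$ is not regular. Choose a minimal $F$-stable parabolic subgroup containing $x$. It is proper, and $x$ is a regular element of an $F$-stable Levi factor, with node set $J$. Take roots with respect to a maximal torus of this factor containing $x$. Then $\alpha_j(x)\ne1$ for $j\in J$.

Each $F$-orbit $c$ of nodes outside $J$ defines an $F$-stable parabolic containing $x$. The *$c$-level* of a root is the sum of its coefficients on $c$. The roots of more than half the maximal level generate an $F$-stable abelian group. The element $x$ centralizes its rational points. Counting these points shows that all these roots take the value 1 on $x$.

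We claim that $b\in J$. In the orthogonal case, this holds because the radical for $b$ is abelian. In the exceptional case, $\alpha_0$ has level 3 for the orbit of $b$. Subtracting from $\alpha_0$ the simple roots along any path starting at $a$ gives a root of level at least 2. Hence

$$\text{the roots of level at least 2 for the orbit of } b \text{ span the root lattice.}\tag{3}$$

So $b\notin J$ would give $x=1$.

If an orbit $c\neq\{a\}$ lay outside $J$, then $\alpha_0-\alpha_a$ and $\alpha_0-\alpha_a-\alpha_b$ would both have maximal $c$-level. This would give $\alpha_b(x)=1$, which is false. So $J$ omits only $a$, and $\alpha_0(x)=1$. The kernel of $\alpha_0$ is connected, so $x\in\mathbf L'$.

Finally suppose $r=3$. A regular element has order at least the Coxeter number of each factor, so $\mathbf L'$ has type $A_1^3$. Let $Q$ be the radical of the Heisenberg parabolic. The symplectic space $Q/Z(Q)$ is a form of the tensor product of the three natural modules. On it, $x$ has each primitive cube root of unity as an eigenvalue three times. Thus $[Q/Z(Q),x]$ contains a nonzero invariant totally isotropic subspace. Its preimage in $Q$ is abelian, a contradiction. ∎

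**Lemma 4.2.** *Let $K=\mathbf K^F$, with $\mathbf K$ semisimple and simply connected, and let $x\in K$ be regular semisimple.*

(a) *If $K$ is quasisimple and $s\in K$ is noncentral and semisimple, then $xs'\sim x$ for some $s'\sim s$.*

(b) *If $p=2$ and $y\not\sim x$ is regular semisimple, then $xs\sim y$ for some involution $s\in K$.*

*Proof.* Part (a) follows from Gow's theorem [Go], in the form [GT, Lemma 5.1]: the product of two regular semisimple classes contains every noncentral semisimple element.

For (b) we adapt Gow's proof. We may assume that $\mathbf K$ is simple, taking the component of $s$ to be 1 in any factor where $x$ and $y$ are conjugate. Let $z$ be a central involution of a Sylow 2-subgroup, and let $N$ be the number of $s\in z^K$ with $xs\sim y$. Then

$$N\,|C_K(y)|=\sum_{\chi\in\mathrm{Irr}(K)}\chi(x)\chi(y^{-1})\,\omega_\chi,\qquad \omega_\chi=\frac{|z^K|\chi(z)}{\chi(1)}.$$

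Every character other than the Steinberg character $\mathrm{St}$ lies in a 2-block of full defect [Hu]. Such a block contains a character of odd degree. Hence $\omega_\chi\equiv|z^K|\equiv1$ modulo a prime above 2 for $\chi\neq\mathrm{St}$. Also $\omega_{\mathrm{St}}=0$. By column orthogonality, the sum is congruent to $-\mathrm{St}(x)\mathrm{St}(y^{-1})=\pm1$. So $N\ne0$. ∎

We also use some standard facts about $\mathrm{SL}_2(q_1)$, for $q_1$ odd. If $x$ has trace $\tau\notin\{\pm2,-1\}$, there is $y$ with

$$\operatorname{tr}y=\operatorname{tr}xy=\tau,\qquad\text{and then } j=xy-yx\text{ satisfies } j^2=-(\tau+1)(\tau-2)^2.\tag{4}$$

Existence is Macbeath's theorem that every trace triple occurs [Ma]. The formula follows from $j^2=\operatorname{tr}[x,y]-2$. The matrix $j$ inverts $x$ and $y$, and $\langle x,y\rangle$ is absolutely irreducible. If $q_1\ge25$ and $x$ has odd order modulo the centre, Dickson's list of subgroups gives $\langle C(x),y\rangle=\mathrm{SL}_2(q_1)$.

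**Proposition 4.3.** *Suppose $G$ is not unitary. Let $P$ be a closed $p'$-subgroup in a binary action, and let $x\in P$ be indecomposable of odd prime order $r$. Then $P$ contains an involution $s$ such that $xs$ has odd order.*

*Proof.* By Lemma 2.2(c), $x$ is anisotropic. By Lemma 2.2(d), it suffices to find an involution $s\in G$ with $xs$ conjugate to a generator of $\langle x\rangle$.

Postpone ${}^2F_4(q)$. By Lemma 4.1, $x$ lifts to a regular element of odd order in $K$, the finite simply connected group corresponding to $\mathbf G$ or $\mathbf L'$. (For $\mathbf L'$ the lift exists because $r\ge5$.) We also call the lift $x$.

*Case $p$ odd.* If $x$ is regular in $G$, apply Lemma 4.2(a) to a lift of any involution. If $\mathbf L'$ has type $C_3$, $A_5$, $D_6$ or $E_7$, apply it to a noncentral involution of $K$.

If $\mathbf L'=A_1\cdot\mathrm{SO}_{n-4}$, regularity in the $A_1$ factor forces $q\ge5$. Apply the lemma, in each factor of $\mathrm{Spin}^\epsilon_{n-4}(q)$, to a lift of a noncentral involution of $\Omega^\epsilon_{n-4}(q)$.

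There remains $K=\mathrm{SL}_2(q^3)\le{}^3D_4(q)$, with $r\ge5$. Take $y$ as in (4). Then $y\in P$ by Lemma 2.2(b), so $K=\langle C_K(x),y\rangle$ normalizes $P$. This gives $K\le P$, a contradiction.

*Case $p=2$.* Lemma 4.2(b) gives $s$ unless $x$ is *rational* in $K$, that is, conjugate to every generator of $\langle x\rangle$. Assume that it is. The central element $x^r$ is then real of odd order, so $x$ has order $r$. Also $r\ge5$, so $\mathbf K$ has no factor $A_1$ and is therefore simple.

Suppose $K$ is classical. Each primitive $r$th root of unity occurs exactly once as an eigenvalue of $x$ on the natural module. So $x$ is an $r$-cycle in an alternating subgroup $\mathrm{Alt}(r)$ acting through its deleted permutation module. Now use the fact that $(1\,2\cdots r)(1\,3)(2\,4)$ is an $r$-cycle.

Suppose $K$ is exceptional, with Coxeter number $h$. Regularity gives $r>h$. Rationality then gives a Weyl group element with an eigenvalue of order $r-1$, so $r-1\le h$. Thus $r=h+1$. By Kac coordinates, $\mathbf K$ has a single class of regular elements of order $h+1$. Their centralizers are connected, so the same holds in $K$. This class meets the following subgroup $K_0$.

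| $K$ | $r$ | type of $K_0$ |
|---|---|---|
| ${}^3D_4(q)$ | 7 | $\mathrm{SL}_3(2)\le G_2(2)$ |
| $F_4(q),\ E_6^\pm(q)$ | 13 | ${}^3D_4(2)\le F_4(2)$ |
| $E_7(q)$ | 19 | ${}^2E_6(2)\le E_7(2)$ |
| $E_8(q)$ | 31 | $\mathrm{SL}_5(2)^2\le E_8(2)$ |

In the first row, elements of order 7 have eigenvalues $1,1,\zeta,\dots,\zeta^6$ on the 8-dimensional module, so they are regular. In the other rows, the unique class is defined over $\mathbb F_2$, and $K_0$ contains a Sylow $r$-subgroup of the split group over $\mathbb F_2$. The Coxeter numbers of these $K_0$ are less than $r-1$. So $x$ is regular but not rational in $K_0$, and Lemma 4.2(b) applies there.

*Case $G={}^2F_4(q)$.* We use the classes and subgroups in [Sh, Ml]. For $r=3$ or $5$, there is one class of elements of order $r$. It meets $\mathrm{Alt}(5)\le{}^2F_4(2)'$, where $s$ exists.

Let $r\ge7$. If $r\nmid q^4-q^2+1$, then $x$ lies in a subgroup $\mathrm{SL}_2(q)^2$, ${}^2B_2(q)^2$ or $\mathrm{SU}_3(q)$. Its nontrivial components there are regular and not rational, so Lemma 4.2(b) applies. Otherwise $x$ is regular in $G$, and it is rational only if $r=13$. In that case the Sylow 13-subgroups are cyclic, so $x$ is conjugate into $\mathrm{SL}_3(3)\le{}^2F_4(2)'$. Apply Lemma 4.2(a) there. ∎

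**The minimal counterexample.** Call the subgroups listed in Theorem A *standard*. Suppose that the theorem fails for some binary action. For the rest of the paper, let $P$ be minimal among the nonstandard closed subgroups other than $1$ and $G$. Then $N_G(P)\ne G$, and every proper nontrivial closed subgroup of $P$ is standard.

## 5. Characteristic 2, with $|P|$ odd

If $G$ is not unitary, it has no standard subgroup of odd order. Every nontrivial element of $P$ is then indecomposable, contrary to Proposition 4.3. So $G$ is unitary.

**Lemma 5.1.** *Let $x\in G$ be nontrivial, of odd order, and not a pseudo-reflection. There is $y\sim x$ with $xy\sim x^2$ such that, if $c=[\hat x,\hat y]$ commutes with $\hat x$ and $\hat y$, then $c$ is not scalar on any hyperplane.*

*Proof.* Suppose $x$ acts nontrivially on an abelian 2-subgroup $W$. Take $y=xw$ with $1\ne w\in[W,x]$. The group $\langle x,y\rangle$ has even order and is generated by elements of odd order. So it is not nilpotent, which suffices.

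Now let $x$ be anisotropic. If $E$ is an invariant totally isotropic space, then $x$ centralizes the transvections with centre in $E$. So $\hat x$ is a scalar of norm 1 on $E$. It follows that the irreducible submodules of dimension greater than 1 are nondegenerate, and hence of odd dimension. It also follows that the eigenspaces are nondegenerate, and that at most one has dimension greater than 1. Since $x$ is not a pseudo-reflection, there is a nondegenerate invariant subspace $Y$, of odd dimension $m\ge3$, on which $\hat x$ has distinct eigenvalues $x_1,\dots,x_m$.

Let $X=\hat x|_Y$. Identify $Y$ with the algebra $\mathbb F_{q^2}[X]$, with form $\operatorname{Tr}(u\bar v)$, where the bar is the adjoint involution. The map $J:u\mapsto\operatorname{Tr}(u)1$ is the orthogonal projection onto $\langle1\rangle$. In a suitable eigenbasis for $X$ over $\overline{\mathbb F}_q$, it is the all-ones matrix.

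Choose $\tau$ of order $q+1$, and put $a=1+\tau$ and $b=1+\tau^{-1}$. Then $t=1+aJ$ is unitary, with inverse $1+bJ$. Extend $t$ by the identity on $Y^\perp$, and put $\hat y=t^{-1}\hat xt$.

The matrix $M=\lambda X^{-1}t^{-1}+t^{-1}X$ has entries $(\lambda/x_i+x_j)(\delta_{ij}+b)$. So it is a rank two perturbation of $\Delta=\operatorname{diag}(\lambda/x_i+x_i)$. Put

$$\alpha=\sum_i\frac{x_i^2}{\lambda+x_i^2},\qquad\beta=\sum_i\frac{x_i}{\lambda+x_i^2}.$$

In characteristic 2 we have $\alpha+\alpha^2=\lambda\beta^2$. Hence

$$\frac{\det M}{\det\Delta}=\det\begin{pmatrix}1+b+b\alpha&b\beta\\ b\lambda\beta&1+b\alpha\end{pmatrix}=1+b=\tau^{-1}.$$

Therefore $\det(\lambda+Xt^{-1}Xt)=\det(XMt)=\prod_i(\lambda+x_i^2)$. These roots are distinct, so $xy\sim x^2$.

On $Y$, the entries of $\hat y$ are

$$y_{ij}=\delta_{ij}x_i+ax_i+bx_j+ab\operatorname{tr}X.$$

For $i\ne j$ we get $y_{ij}+y_{ji}=(a+b)(x_i+x_j)\ne0$. Suppose $c$ commutes with $\hat x$ and $\hat y$. Then $c$ is a scalar $\zeta$ on $Y$, and $\zeta\ne1$ because $\hat y$ is not diagonal. Thus each of $X$ and $X^{-1}\hat y|_Y$ is conjugate to $\zeta$ times itself.

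The second of these has eigenvalue 1 with multiplicity at least $m-2$. So $m\ge3(m-2)$, and $m=3$. Both have trace 0, which gives $1+\tau+\tau^{-1}=0$. Hence $q=2$ and $n\ge5$. Now $c$ has eigenspaces of dimensions 3 and $n-3\ge2$, as required. ∎

Any two pseudo-reflections in $P$ commute. Indeed, if their centres span a degenerate plane, their commutator is unipotent. If the plane is nondegenerate, their lifts generate a subgroup of odd order in $\mathrm{GU}_2(q)\cong C_{q+1}\times\mathrm{SL}_2(q)$, and such a subgroup is abelian.

**Suppose that $P$ has standard closed subgroups with different centres.** Let $x$ be the product of a nontrivial element of each of two such subgroups. It is not a pseudo-reflection, so it is generic. Take $y$ from Lemma 5.1.

If $\mathrm{cl}(y)=P$, then $y$ is a product of pseudo-reflections in $P$, so it commutes with $x$. Otherwise $P$, $\mathrm{cl}(y)$ and $\mathrm{cl}(xy)$ are distinct. Their pairwise intersections consist of pseudo-reflections, and any two of these intersections lie in a conjugate of $P$. By (1), $x$ and $y$ again commute. Both conclusions contradict Lemma 5.1.

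**Otherwise,** let $A$ be the group of all pseudo-reflections in $P$ with the centre common to its standard closed subgroups. Put $A=1$ if there are no such subgroups. Then $A$ is normalized by $N_G(P)$, and the elements of $P\setminus A$ are indecomposable.

Since $P$ has odd order, it is soluble. Choose an $N_G(P)$-invariant subgroup $P_0$ with $A<P_0\le P$ and $P_0/A$ abelian, and take $x\in P_0\setminus A$. Suppose $x$ is not a pseudo-reflection, and take $y$ from Lemma 5.1. Lemma 2.2(a,b) gives $y\in P_0$, so $[x,y]\in A$. If $A\neq1$, both $x$ and $y$ fix its centre. This contradicts Lemma 5.1.

So $x$ is a pseudo-reflection, with centre $w$ say, and the stabilizer $G_w=C_G(x)$ normalizes $P$. The centres of the pseudo-reflections in $P$ are mutually orthogonal. But $G_w$ is transitive on the non-isotropic points of $w^\perp$, and these are not mutually orthogonal. Hence $w$ is the only centre, and $P\trianglelefteq G_w$. Therefore $P$ centralizes the quasisimple group $\mathrm{SU}_{n-1}(q)$, and is standard. This is a contradiction.

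## 6. Characteristic 2, with $|P|$ even

By Theorem GGL, $G$ is symplectic or unitary. For an isotropic vector $e\ne0$, let

$$T_e:v\mapsto v+(v,e)e,\qquad Z_e=\{T_{\lambda e}\}_\lambda,\qquad B_e=G_{\langle e\rangle},\qquad Q_e=O_2(B_e).$$

Then $Q_e/Z_e\cong e^\perp/\langle e\rangle$, and $B_e/Q_e$ acts faithfully on this group. Also, $B_e$ is the only maximal subgroup containing $C_G(T_e)$.

Let $D=\{e:T_e\in P\}$, which is nonempty, and let $e\in D$. If $T_f\in\mathrm{cl}(T_e)$, then the conjugate subgroups $\mathrm{cl}(T_f)$ and $\mathrm{cl}(T_e)$ are equal. Their normalizer contains both centralizers, so $\langle f\rangle=\langle e\rangle$. Theorem GGL now gives $Z_e\le\mathrm{cl}(T_e)$. Thus $D$ is closed under nonzero scalars.

A *pair* means two independent orthogonal isotropic vectors. A *triple* $(a,b,c)$ consists of a pair $(a,b)$ and an isotropic vector $c$ with $(a,c)=(b,c)=1$. By Witt's theorem, $G$ is transitive on the corresponding pairs and triples of transvections. Here determinants can be adjusted if $n\ge5$, while $\mathrm{PGU}_4(q)=\mathrm{PSU}_4(q)$.

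**Step 1: $D$ contains no pair.** Suppose $(a,b)$ is a pair in $D$. Put $x=T_aT_b$, $u=a+b$ and $E=\langle a,b\rangle$. No standard subgroup contains $x$, so $x$ is generic. Hence any element taking a pair in $D$ to a pair in $D$ normalizes $P$.

*Suppose that $D$ contains a triple.* By transitivity, every triple whose pair lies in $D$ lies entirely in $D$. So every isotropic $c\in u^\perp$ with $(a,c)\ne0$ lies in $D$. We can repeat this with the pair $(c,c+u)$. The non-orthogonality graph on the isotropic points of $u^\perp/\langle u\rangle$ is connected, so $D$ contains all isotropic vectors in $u^\perp\setminus\langle u\rangle$. Therefore $B_u\le N_G(P)$.

Among these vectors there is a pair whose sum $u'$ is not in $\langle u\rangle$. If the field of $V$ is not $\mathbb F_2$, rescale $b$; for $\mathrm{Sp}_n(2)$, use $n\ge6$. Then also $B_{u'}\le N_G(P)$, so $N_G(P)=G$, a contradiction.

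*Suppose that $D$ contains no triple.* By rescaling, no $c\in D$ is non-orthogonal to both $a$ and $b$. Suppose $(c,a)\ne0=(c,b)$. The isometry $v\mapsto v+(v,a)b+(v,b)a$ normalizes $P$. So $c$ and $c+(c,a)b$ form a pair in $D$, and both are non-orthogonal to $a$. This is impossible.

Thus every pair in $D$ is orthogonal to all of $D$, and $D$ spans a totally isotropic space. This space is invariant under the stabilizer of $a$ and $b$, which is irreducible on $E^\perp/E$ when the latter is nonzero. Hence $D\subseteq E$.

Choose a triple $(a,b,c)$. The group $S=\langle T_a,T_b,T_c\rangle\cong S_4$ fixes $u$. The involutions of its normal four-group are

$$x,\qquad y=T_{a+c}T_{b+c},\qquad xy=T_cT_{c+u}.$$

Their closures are $S$-conjugates of $P$. Take $m$ from Lemma 2.3. It is a 2-element of $P\cap\mathrm{cl}(y)$, which is trivial or standard. Since $E\cap\langle a+c,b+c\rangle=\langle u\rangle$, we have $m\in Z_u$. So $S$ centralizes $m$, and $m\in\mathrm{cl}(xy)$. Then $x\in\mathrm{cl}(xy)$, giving $P=\mathrm{cl}(xy)\ni T_c$. This contradicts $D\subseteq E$.

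**Step 2: $D$ spans a single point.** Otherwise there are $e,f\in D$ with $(e,f)=1$. Put $E=\langle e,f\rangle$ and $L=\langle Z_e,Z_f\rangle\cong\mathrm{SL}_2(q)$. We first prove:

$(*)$ *No $x\in P$ has a lift of odd order that is trivial on $E^\perp$ and multiplies $e$ by a scalar other than 1.*

If there is such an $x$, then $G\neq\mathrm{Sp}_n(2)$. Choose a nonzero isotropic $d\in E^\perp$. The maps

$$v\mapsto v+\mu(v,e)d+\bar\mu(v,d)e$$

form an abelian group $W$, where $\bar\mu=\mu$ in the symplectic case. The element $x$ acts on $W$ without nontrivial fixed points. For $1\ne w\in W$, the group $P^w$ contains $Z_e$ and a transvection whose centre forms a pair with $f$. So $P^w\ne P$ by Step 1, and $P\cap P^w=Z_e$. Now $x\,x^w=(x^2)^{w'}$ for some $1\neq w'\in W$. Thus (1) gives $x\in Z_e$, which proves $(*)$.

Applying $(*)$ to $L$ gives $q=2$.

*Let $G$ be unitary,* so that $n\ge5$. An element $x\in L$ of order 3 is generic, so $\mathrm{SU}(E^\perp)\le N_G(P)$. Suppose $v+v'\in D$, with $v\in E$ and $0\ne v'\in E^\perp$. If $v$ is isotropic or zero, then $v+v'$ forms a pair with a vector of $D\cap E$. Otherwise $v'$ is non-isotropic. Choose a nonzero isotropic $d\in E^\perp\cap v'^\perp$. Then $v+v'$ forms a pair with its $\mathrm{SU}(E^\perp)$-image $v+v'+d$. Both cases contradict Step 1, so $D\subseteq E$.

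In an orthonormal basis, $x=\operatorname{diag}(\omega,\omega^2,1,\dots,1)$. Put $y=\operatorname{diag}(1,\omega,\omega^2,1,\dots,1)$, so that $x\sim y\sim xy$. The three commutator planes meet pairwise in non-isotropic points. So $P\cap\mathrm{cl}(y)$ and $P\cap\mathrm{cl}(xy)$ contain no transvection. By (1), $x$ is a product of two pseudo-reflections in $P$. Since $n\ge5$, no scalar intervenes, and by (2) their centres lie in $E$. So $P$ contains the image of $\mathrm{GU}(E)$. The scalar $\omega$ on $E$ now contradicts $(*)$.

*Let $G=\mathrm{Sp}_n(2)$.* Every vector is orthogonal to a nonzero vector of $E$, so $D\subseteq E$. Thus $P=L\times P_0$ with $1\ne P_0\le\mathrm{Sp}(E^\perp)$, and the elements of $P\setminus L$ are indecomposable. Take $g\in P_0$ of prime order.

- If $g$ has odd order, put $x=g$ and $W=Q_e$.
- If $g$ has order 2, put $x=g\ell$, with $\ell\in L$ of order 3, and $W=Q_d$, where $0\ne d\in E^\perp$ is fixed by $g$.

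In both cases $W$ is abelian, so $[W,x^2]\le P$. But $[W,x^2]$ does not preserve $E$, a contradiction.

**Step 3: the remaining case.** Let $D$ span $\langle e\rangle$, and drop the subscript $e$. We have $N_G(P)\le B$, and the elements of even order in $P\setminus Z$ are generic. A $B$-conjugate of $P$ meets $P$ in $P$ or in $Z$. So (1) gives:

$(\dagger)$ *If $x\in P\setminus Z$, and $y$ and $xy$ lie in $B$-conjugates of $P$, then $y\in P$.*

*Every involution $x\in P$ lies in $Z$.* Suppose not. Then $C_G(xz)\le B$ for all $z\in Z$. The space $E=[V,x]$ is totally isotropic, and $(v,v'(x-1))$ defines a nondegenerate symmetric or Hermitian form on $V/E^\perp$. The group $C_G(x)$ contains $T_a$ for every isotropic $a\in E^\perp$, so $e\in E$.

In the unitary case $\dim E\ge2$, and $C_G(x)$ induces at least the irreducible group $\mathrm{SU}(E)$. This is impossible. The same argument, with $\mathrm{Sp}(E)$, excludes the symplectic case when the form is alternating. Otherwise $(v,vx)=(v,a)^2$ for a unique $a\ne0$, and $\langle a\rangle$ is the only point of $E$ fixed by the isometry group of the form. So $T_a\in Z$. But $xT_a$ has an alternating form, a contradiction.

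*$P$ has no element $x$ of order 4.* Its square would be a transvection. So $x$ would have one Jordan block of size 3, some number $j$ of size 2, and the rest of size 1. This is impossible in a symplectic group.

In the unitary case, the Jordan type determines the $G$-class, since the block sizes have greatest common divisor 1. Elements of this class whose square lies in $Z$ are $B$-conjugate. Write $x=x_0x'$ on $Y\perp Y^\perp$, where $x_0$ is the block of size 3.

- **$j=0$.** Then $x\in Q$. Let $M$ be the image of $P\cap Q$ in $e^\perp/\langle e\rangle$. It has no nonzero isotropic vector, since those lift to involutions. By $(\dagger)$, if $0\ne w\in M$, and $w'$ and $w+w'$ are non-isotropic, then $w'\in M$. So $M$ is a subspace. As $(n,q)\ne(4,2)$, we can choose such a $w'$ outside $\langle w\rangle$. Then $\dim M\ge2$, so $M$ has a nonzero isotropic vector, a contradiction.

- **$j\ge1$ and $(q,j)\ne(2,1)$.** A nondegenerate Hermitian form of dimension $j$ is a sum of two nondegenerate ones. To see this, use the Gram matrices of the forms $\operatorname{Tr}_{\mathbb F_{q^j}/\mathbb F_q}(\lambda uv)$. So there is an involution $y'$ on $Y^\perp$ such that $y'$ and $x'y'$ have the Jordan type of $x'$.

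  Let $S$ be the Sylow 2-subgroup of $\mathrm{SU}(Y)$ containing $x_0$. By $(\dagger)$, $y_0y'\in P$ for every $y_0\in S\setminus(Z\cup x_0Z)$. Two choices that are distinct modulo $Z$ give an element of $P$ in $S\setminus Z$. This returns us to the case $j=0$.

- **$(q,j)=(2,1)$.** Here $[V,x]=E\perp\langle w\rangle$, with $E$ a totally isotropic plane. Let $R$ and $R_0$ be the groups of unipotent elements $g$ with $[V,g]\le[V,x]$ and $[V,g]\le E$ respectively. Then $R/R_0\cong E$, and we may assume that $x$ maps to $e$.

  An element over $d\in E\setminus\{0\}$ has square $T_d$. Among these elements, the conjugates of $x$ form one coset of $R_0\cap Q_d$. This subgroup has index 2 in $R_0$, and its only transvection is $T_d$.

  Choose $y\sim x$ over some $d\notin\langle e\rangle$. Replacing $y$ by $yT_d$ if necessary, we get $xy\sim x$. The groups $P$, $\mathrm{cl}(y)$ and $\mathrm{cl}(xy)$ contain different transvections. By (1), $x$ is a product of at most two pseudo-reflections. This is impossible, since $x$ is unipotent and $\dim[V,x]=3$.

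So $Z$ is a Sylow 2-subgroup of $P$. Since $P\ne Z$, there is $1\ne x\in P$ of odd order. As $Q/Z$ is abelian, for each $w\in Q$ we have $x\,x^w\in(x^2)^{w'}Z$ for some $w'\in Q$. By $(\dagger)$, $[Q,x]\le P\cap Q=Z$. This contradicts the faithful action of $B/Q$ on $Q/Z$.

## 7. Odd characteristic

Now $G$ is linear, orthogonal or exceptional. Proper closed subgroups of $P$ have order at most 2.

**Step 1: $P$ is a $p'$-group.** Suppose not. Every nontrivial $p$-element of $P$ is generic. Lemma 2.3 therefore gives:

$(\ddagger)$ *If $x\in P$, and $x,y,xy$ are commuting nontrivial $p$-elements lying in conjugates of $P$, then $y\in P$.*

Suppose a $p$-element $u\in P$ acts nontrivially on an abelian $p$-subgroup $W$. Choose $w\in W$ such that $z=[u,w]\neq1$ commutes with $u$. Then $uz=u^w$ and $u^2z=(u^2)^{w^{1/2}}$. So $z\in P\cap[W,u]$ by $(\ddagger)$.

Let $U$ be a Sylow $p$-subgroup meeting $P$ nontrivially. It follows that $P$ meets every abelian normal subgroup $W$ of $U$ with $C_U(W)=W$ nontrivially. Let $Q$ be the radical of the Heisenberg parabolic, and choose $W$ as follows.

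- For linear $G$, take the radical of a point stabilizer. It consists of long root elements.
- For orthogonal $G$, take the radical of the stabilizer of a singular point $\langle e\rangle$. Each of its elements $e\wedge v$ lies in a conjugate of $Q$: use a totally singular plane through $e$ that is orthogonal to $v$.
- For exceptional $G$, take the subgroup of level at least 2 for the orbit of $b$. It lies in $Q$. By (3), its centralizer in the corresponding parabolic is a normal $p$-subgroup, so lies in the radical. The commutator pairing of levels 1 and 2 is nondegenerate, so this centralizer is $W$.

If $u\in P\cap Q$ lies outside $Z(Q)$, choose $w\in Q$ with $[u,w]\ne1$, and use the abelian group $\langle w,Z(Q)\rangle$ as above. So in every case we may assume that $P$ contains a nontrivial element of the root subgroup $U_{\alpha_0}$.

Take a long root subgroup $\mathrm{SL}_3(q)$ containing $U_{\pm\alpha_0}$. Its transvections are conjugate, and they are connected by the relation of sharing a centre or an axis. By $(\ddagger)$ they all lie in $P$. Then $N_G(P)$ contains $U_{-\alpha_0}$ and, by Lemma 2.2(a), the Borel subgroup. These generate $G$, a contradiction.

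**Step 2: $P$ has no four-group.** Suppose it has one. By Lemma 2.1, one of its involutions, $z$, is generic. Let $a$ be another. Since $C=C_G(z)$ normalizes $P$, we have $a\in O_{p'}(C)$.

The group $O_{p'}(C)$ centralizes the quasisimple components of $C$. Suppose $G$ is exceptional, or linear and not $\mathrm{PSL}_4(3)$. The list of centralizers in [GLyS, Table 4.5.1] shows that $O_{p'}(C)$ is cyclic, or is the $Q_8$ in a single factor $\mathrm{SL}_2(3)$. This is a contradiction. So $G$ is orthogonal, where in this step we include $\mathrm{PSL}_4(3)=\mathrm P\Omega_6^+(3)$.

A *half-turn* is an element acting as $-1$ on a plane $Y$ of square discriminant and as 1 on $Y^\perp$. We claim that $P$ contains no half-turn $h$.

Such an $h$ is not edgeless, so it is generic. Since $\Omega(Y^\perp)$ is quasisimple, $C_P(h)$ acts on $Y^\perp$ by scalars. For any $\nu\in\mathbb F_q^\times$, choose orthogonal vectors $e_1,e_2,e_3$ of norm $\nu$ with $Y=\langle e_1,e_2\rangle$. The half-turn $h'$ of $\langle e_2,e_3\rangle$ commutes with $h$ and is not scalar on $Y^\perp$. So $h'\notin P$, and the closures of $h$, $h'$ and $hh'$ are distinct conjugates of $P$.

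By (1), $P\cap\mathrm{cl}(h')$ contains an involution commuting with $h$ and $h'$. It is scalar on both $\langle e_1,e_2\rangle^\perp$ and $\langle e_2,e_3\rangle^\perp$. So, up to sign, it is the reflection in $e_2$. Determinants and spinor norms show that this cannot lie in $\Omega(V)$ for both square classes of $\nu$. This proves the claim.

Return to $z$ and $a$. If $\hat z^2=-1$, then $C$ has type $\mathrm{GL}^\pm_{n/2}(q)$ and $O_{p'}(C)$ is cyclic. So $\hat z^2=1$. Since $[a,C]\le P$ is a $p'$-group, $\hat a$ preserves both eigenspaces of $\hat z$. It is non-scalar on at least one of them. Let $Y$ be such an eigenspace of largest dimension.

If $\dim Y=2$, then $\hat a$ is a reflection up to sign. So $n$ is odd and $z$ is a half-turn, which is impossible.

Hence $\dim Y\ge3$, and $[\hat a,\Omega(Y)]$ is a noncentral normal $p'$-subgroup of $\Omega(Y)$ lying in $P$. So $\Omega(Y)$ is $\Omega_3(3)$ or $\Omega_4^+(3)$. The subgroup contains a half-turn unless it is the $Q_8$ in one factor $\mathrm{SL}_2(3)$ of $\Omega_4^+(3)$. In that case $\hat a|_Y$ centralizes the other factor, so it lies in the first, and $\hat a^2=-1$.

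This excludes $\Omega_6^+(3)$, which does not contain $-1$. The same argument then applies to $Y^\perp$. Thus $G=\mathrm P\Omega_8^+(3)$, and $P$ contains the groups $Q_8$ in two of the four factors $\mathrm{SL}_2(3)$ of $C$. Triality carries these to the two factors of one $\Omega_4^+(3)$. After twisting the action by this automorphism, $P$ contains a half-turn, a contradiction.

**Step 3: every $x\in P$ of odd prime order is anisotropic.** Otherwise $x$ acts nontrivially and irreducibly on an elementary abelian $p$-subgroup $W$. Identify $W$ with a field $\mathbb F_p(\zeta)$, where $x$ acts as multiplication by $\zeta$.

For nonzero $w\in W$, write $x\,x^w=(x^2)^{w'}$ with $w'\in W$. The groups $P$, $P^w$ and $P^{w'}$ are distinct, because $\langle x,x^w\rangle=W\langle x\rangle$ is not a $p'$-group. By (1), $P\cap P^w$ contains an involution $a_w$ inverting both $x$ and $x^w$.

This involution normalizes $W$ and fixes $w$. It is semilinear for a field automorphism $\sigma$ with $\zeta^\sigma=\zeta^{-1}$. Choose nonzero $v,w$ with $v^\sigma=v$ and $w^\sigma=-w$. Then $a_va_w$ acts as $-1$, so it has even order. The dihedral group $\langle a_v,a_w\rangle$ therefore contains a four-group, contrary to Step 2.

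**Step 4: $P$ has at most one closed subgroup of order 2.** Otherwise Step 2 gives conjugate standard involutions $a,a'\in P$ such that $x=aa'$ has odd prime order. In particular $G$ is not exceptional.

*Let $G$ be orthogonal.* By Lemma 4.1(b), the lift $\hat x$ of odd order has $\dim C_V(\hat x)\le2$, and it has an eigenvalue $\lambda\ne1$ of odd multiplicity. Since $\hat a$ inverts $\hat x$, in case (4c) we get $\dim[V,a]\le n/2+1\le2n/3$, a contradiction. In case (4d), $(u,v\hat a)$ is a nondegenerate alternating form on the $\lambda$-eigenspace, again a contradiction.

*Let $G$ be linear.* Then $x$ is irreducible. In case (4a), $\hat a$ and $\hat a'$ would have a common fixed vector, so we are in case (4b). Write $\hat a^2=\hat a'^2=\delta$. Since $\det\hat a=(-\delta)^{n/2}$ is a square, $n/2$ is even. Put $q_1=q^{n/2}\ge25$. Every element of $\mathbb F_q$ is a square in $\mathbb F_{q_1}$.

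Identify $V$ with the field $\mathbb F_q[\hat a^{-1}\hat a']=\mathbb F_{q_1^2}$. The subgroup $S\le\mathrm{SL}_2(q_1)$ of elements of norm 1 centralizes $x$ and is inverted by $\hat a$. So $P$ contains the image of $[S,\hat a]=S^2$. This is the whole image of $S$, since $|S|=q_1+1\equiv2\pmod4$.

There is $\tau\in\mathbb F_{q_1}$ such that $\tau^2-4$ and $\tau+1$ are both nonsquares. Indeed, with $\chi$ the quadratic character, Hasse's bound gives

$$\sum_\tau\bigl(1-\chi(\tau^2-4)\bigr)\bigl(1-\chi(\tau+1)\bigr)\ge q_1+1-2\sqrt{q_1}\ge16.$$

(For $p=3$ the cubic has a double root and the estimate is immediate.) The values $\tau=\pm2,-1$ contribute at most 6.

Take $x_1\in S$ of trace $\tau$, and take $y$ and $j$ as in (4). The elements $x_1$, $y$ and $x_1y$ are conjugate into $S$, so their closures are conjugates of $P$. These closures are distinct, because $\langle S,y\rangle=\mathrm{SL}_2(q_1)$. By (1), some involution $c\in G$ inverts the images of $x_1$ and $y$.

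A lift $\hat c$ inverts $x_1$ and $y$ themselves. Indeed, any scalar factor has order dividing $\gcd(q-1,q_1+1)=2$, and a factor $-1$ would change the order. By Step 3, $x_1$ is irreducible over $\mathbb F_q$. So the centralizer of $\langle x_1,y\rangle$ in $\mathrm{GL}(V)$ is $\mathbb F_{q_1}^\times$, and $j\in\mathbb F_{q_1}^\times\hat c$. As $\hat c^2\in\mathbb F_q$, it follows that $j^2$ is a square in $\mathbb F_{q_1}$. But $-(\tau+1)(\tau-2)^2$ is a nonsquare.

**Step 5: conclusion.** By Step 4, every element of $P$ of order greater than 2 is indecomposable. By Step 2, the Sylow 2-subgroups of $P$ are cyclic or generalized quaternion. By the theorems of Burnside and Brauer–Suzuki, every involution of $P$ is central modulo $O_{2'}(P)$. So the product of an involution and an element of odd order has even order. Proposition 4.3 now shows that $P$ is a 2-group.

The unique involution $z$ of $P$ is edgeless. This follows from Lemma 2.1 if $\langle z\rangle$ is closed, and from Lemma 2.2(b) otherwise. By Lemma 3.1, $\langle z\rangle$ is standard. Hence $G$ is not exceptional, and $z=x^2$ for some $x\in P$. By Lemma 2.2(c),

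$$z\text{ centralizes every abelian }p\text{-subgroup normalized by }x.\tag{5}$$

*Cases (4a) and (4b).* By (5), $\hat x$ is irreducible. As $\hat x^4=\delta$ is scalar, $n=4$ and $\delta$ is a nonsquare. So we are in case (4b), and $\det\hat x=-\delta$ is a nonsquare. This contradicts $x\in G$.

*Case (4d).* Here $\hat x^4=-1$ and $n\ge10$. Let $E$ be a maximal invariant totally singular subspace. The eigenvalues of $\hat x$ on $E^\perp/E$ are distinct primitive eighth roots of unity, so $\dim E\ge3$. By (5), $z$ centralizes the abelian subgroup $\Lambda^2E$ of the stabilizer of $E$. So $\hat z=\pm1$ on $E$, contrary to $\hat z^2=-1$.

*Case (4c).* Put $Y=[V,z]\neq V$, of dimension $2m\ge6$. By (5), $x$ fixes no singular point, so $q\equiv3\pmod4$. Thus $x$ makes $Y$ a Hermitian space, and it preserves a totally singular plane $E\le Y$.

Let $Q$ be the radical of the stabilizer of $E$. Then $z=-1$ on the subspace $E\otimes Y^\perp$ of $Q/Z(Q)$. If $\dim Y^\perp\ge2$, this subspace contains a nonzero $x$-invariant totally isotropic subspace. Its preimage in $Q$ contradicts (5). So $n=2m+1$.

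Decompose $V$ orthogonally into $\lfloor m/2\rfloor$ invariant 4-spaces in $Y$ and a remaining space $V_0$, of dimension 1 or 3. Define $y$ as follows.

- On each 4-space, $x$ has order 4 in a factor $\mathrm{SL}_2(q)$ of $\Omega_4^+(q)$. Choose $y$ there with $\langle x,y\rangle\cong Q_8$.
- If $m$ is even, put $y=1$ on $V_0$.
- If $m$ is odd, $x|_{V_0}$ has order 4 in $\Omega_3(q)\cong\mathrm{PSL}_2(q)$. Choose $y|_{V_0}$ by (4), with $\tau^2=2$. Then $y\ne x^{\pm1}$ on $V_0$, and so $y^2\ne x^2$ there.

The semisimple elements $y$ and $xy$ have the same eigenvalues as $x$, and are conjugate to it in $G$. So $y\in P$ by Lemma 2.2(b).

If $m$ is odd, $y^2$ is a second involution of $P$. If $m$ is even, we may also replace $y$ by its negative on one 4-space, and the quotient of the two choices is a second involution of $P$. This final contradiction proves Theorem A. ∎

Corollary B follows, since the restriction of a binary action to an orbit is binary.
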